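\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\MM}{\mathcal M}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Sym}{{\rm Sym}}

\title{Hecke structure constants and polygon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The structure constants of a split spherical Hecke algebra are polynomials in $q$, whose coefficients in the largest possible degree are tensor product multiplicities for the dual group. We show that the whole polynomial is, up to an explicit factor, a twisted $\chi_y$-genus of the quotient of a product of dual flag varieties. This gives a formula for its behavior at $q=1$ in terms of Euler characteristics. In particular we determine the multiplicity of $1$ as a root of every Hall polynomial. We also prove quasi-polynomiality under stretching and, when the quotient is an orbifold, a reciprocity law. We obtain a sufficient condition for saturation, but do not settle the saturation conjecture in type $E$.
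\end{abstract}

\maketitle

\section{Introduction}

Fix a root datum, and let $G\supset B\supset T$ be the corresponding split reductive group over $\FF_q$, with a Borel subgroup and a split maximal torus. Write $W$ for the Weyl group, $Q^\vee$ for the coroot lattice, and $2\rho$ for the sum of the positive roots. Let $\ell$ be the semisimple rank, let $d_1,\dots,d_\ell$ be the degrees of $W$ on $Q^\vee\otimes\QQ$, and put
$$
D(t)=(1-t^{d_1})\cdots(1-t^{d_\ell}).
$$

The spherical Hecke algebra of $G(\FF_q((z)))$ has a basis $f_\mu$ indexed by dominant coweights. Here $f_\mu$ is the characteristic function of $K\mu(z)K$, and $K=G(\FF_q[[z]])$ has volume one. For dominant coweights $\mu_\bullet=(\mu_1,\dots,\mu_r)$ with sum $|\mu_\bullet|$, set
$$
m(\mu_\bullet;q)=(f_{\mu_1}*\cdots*f_{\mu_r})(1).
$$
This is a polynomial in $q$. It vanishes unless $|\mu_\bullet|\in Q^\vee$, which we assume throughout. These polynomials determine the structure constants. Indeed, if $f_\mu*f_\nu=\sum c^\lambda_{\mu\nu}(q)f_\lambda$ and $\lambda^*=-w_0\lambda$, then
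\begin{equation}\label{convert}
m(\mu,\nu,\lambda^*;q)=c^\lambda_{\mu\nu}(q)\cdot\#(K\lambda(z)K/K).
\end{equation}
The last factor is a polynomial with value $|W\lambda|$ at $q=1$.

\medskip

Let $\hat G$ be the complex dual group, $H$ its adjoint quotient, and $V_\mu$ the irreducible $\hat G$-module of highest weight $\mu$. Kapovich, Leeb and Millson \cite{KLM} proved that $m(\mu_\bullet;q)$ has degree at most $\langle\rho,|\mu_\bullet|\rangle$, and that the coefficient in this degree is $\dim(V_{\mu_1}\otimes\cdots\otimes V_{\mu_r})^{\hat G}$. Haines \cite{Ha} gave a geometric proof. It is also known that the structure constants have nonnegative coefficients as polynomials in $q-1$; see Maley \cite{Mal} for ${\rm GL}_n$ and Schwer \cite{Sch} in general.

We consider two further questions. What is the first term of the expansion in $q-1$? And how does the polynomial change when $\mu_\bullet$ is replaced by $N\mu_\bullet$? For Littlewood--Richardson coefficients the second question was raised in \cite{KTT}, and polynomiality in $N$ was proved in \cite{DW}.

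\medskip

Let $X_i$ be the closed $\hat G$-orbit in the space of lines in $V_{\mu_i}^*$. Put
$$
X=X_1\times\cdots\times X_r,\qquad L={\mathcal O}(1)\boxtimes\cdots\boxtimes{\mathcal O}(1).
$$
As $|\mu_\bullet|\in Q^\vee$, the ample line bundle $L$ is $H$-equivariant. Its semistable locus $X^{ss}$ is nonempty exactly when $\bigotimes_i V_{N\mu_i}$ has a nonzero invariant for some $N\geq1$. The \emph{polygon space} is the projective variety $M=X^{ss}/\!/H$.

Call $\mu_\bullet$ \emph{stable} if $X^{ss}$ is nonempty and all its points have finite stabilizers in $H$. In this case $\MM=[X^{ss}/H]$ is a smooth proper Deligne--Mumford stack with coarse space $M$. We then write $M_N\subset M$ for the set of points whose stabilizers act trivially on the fiber of $L^N$.

A \emph{reduction} of $\mu_\bullet$ consists of a Levi subgroup $G'\supset T$ and coweights $\mu_i'\in W\mu_i$, dominant for $B\cap G'$, such that $|\mu'_\bullet|$ lies in the coroot lattice of $G'$ and $X'^{ss}\neq\emptyset$. Primes indicate the objects attached to $(G',\mu'_\bullet)$, and $G'=G$ is allowed. The \emph{rank} of the reduction is the semisimple rank of $G'$. We denote topological Euler characteristics by $e$.

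\begin{theorem}\label{at_one}
Suppose $X^{ss}\neq\emptyset$, and let $s$ be the least rank of a reduction of $\mu_\bullet$. Every reduction of rank $s$ is stable, and for all $N\geq1$,
$$
m(N\mu_\bullet;q)\equiv(q-1)^s\sum_{(G',\mu'_\bullet)}|W'|\,e(M'_N)\pmod{(q-1)^{s+1}},
$$
where the sum is over the reductions of rank $s$. Moreover,
$$
e(M'_N)\geq0\qquad\mbox{and}\qquad e(M')\geq1+\dim M'.
$$
\end{theorem}

For ${\rm GL}_n$ one always has $M'_N=M'$, so the displayed term is nonzero. The structure constants are then the Hall polynomials $g^\lambda_{\mu\nu}(q)$ \cite[V.2]{Mac2}, and the first question has a complete answer.

\begin{cor}\label{hall}
Let $\lambda,\mu,\nu$ be partitions with nonzero Littlewood--Richardson coefficient, each written with $n$ parts, zeros allowed. Let $k$ be the largest integer for which their parts can be distributed into triples $(\lambda^{(j)},\mu^{(j)},\nu^{(j)})$, $1\leq j\leq k$, so that in each triple the partitions have the same positive number of parts and the Littlewood--Richardson coefficient is nonzero. Then $g^\lambda_{\mu\nu}(q)$ vanishes at $q=1$ to order exactly $n-k$.

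Both this order and the first nonzero Taylor coefficient at $q=1$ are unchanged when $(\lambda,\mu,\nu)$ is replaced by $(N\lambda,N\mu,N\nu)$.
\end{cor}

For the second question, define $E_N(t)\in\ZZ[[t]]$, for $N\geq1$, by
\begin{equation}\label{defE}
m(N\mu_\bullet;q)=q^{N\langle\rho,|\mu_\bullet|\rangle}D(t)\,E_N(t),\qquad t=q^{-1}.
\end{equation}

\begin{theorem}\label{stretch}
Each coefficient of $E_N(t)$ is a quasi-polynomial in $N\geq1$, and is a polynomial if $G={\rm GL}_n$. Use these quasi-polynomials to define $E_N$ for all $N\in\ZZ$. If $\mu_\bullet$ is stable and $d=\dim M$, then $E_N(t)$ is a polynomial in $t$ of degree at most $d$, and
$$
E_{-N}(t)=t^dE_N(t^{-1}),\qquad E_0(t)=\sum_p\dim H^{2p}(M,\QQ)\,t^p.
$$
\end{theorem}

Thus in the stable case, point counts in the affine Grassmannian of $G$, extrapolated to $N=0$, give the Betti numbers of a polygon space for $\hat G$.

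\medskip

Both theorems come from a single formula. Let $\hh$ be the Lie algebra of $H$. Let $C^p$ be the complex of equivariant vector bundles on $X$
$$
\Omega_X^p\longrightarrow\Omega_X^{p-1}\otimes\hh^*\longrightarrow\cdots\longrightarrow{\mathcal O}_X\otimes\Sym^p\hh^*,
$$
placed in degrees $0,\dots,p$. Its differential is contraction with the vector fields of the action. For an invariant open set $U$, write $\chi(U,-)^H$ for the Euler characteristic of the invariant part of hypercohomology.

\begin{prop}\label{formula}
Let $N\geq1$.

1. We have $E_N(t)=\sum_p(-t)^p\chi(X,C^p\otimes L^N)^H$.

2. The same formula holds with $X^{ss}$ in place of $X$. In particular $E_N=0$ if $X^{ss}=\emptyset$, and for stable $\mu_\bullet$,
\begin{equation}\label{genus}
E_N(t)=\sum_{p=0}^d(-t)^p\chi(\MM,\Omega^p_\MM\otimes L^N).
\end{equation}
\end{prop}

The ingredients are known. Part 1 combines Macdonald's formula with the interpretation of a Hall--Littlewood polynomial as a twisted $\chi_y$-genus of a flag variety, which appears for example in \cite{MNS}. Part 2 uses Teleman's method for comparing equivariant Hodge cohomology on $X$ and on $X^{ss}$ \cite[Section 7]{Tel}. We have not seen \eqref{genus} or its consequences above in the literature.

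Theorem \ref{at_one} also gives a way to prove that a structure constant is nonzero without knowing its degree.

\begin{cor}\label{saturation}
Suppose $X^{ss}\neq\emptyset$. Every reduction of least rank satisfies
$$
e(M'\setminus M'_1)\leq e(M').
$$
If one of these inequalities is strict, then $m(\mu_\bullet;q)>0$ for all $q>1$. This is the case if some $M'\setminus M'_1$ has at most $\dim M'$ points.
\end{cor}

\noindent{\em Remark.} Kapovich and Millson \cite{KM} conjectured that for simply laced groups, $X^{ss}\neq\emptyset$ forces $V_{\mu_1}\otimes V_{\mu_2}\otimes V_{\mu_3}$ to have an invariant. This is proved in type $A$ in \cite{KT} and in type $D$ in \cite{OAI}. We prove neither this conjecture nor its Hecke algebra version in type $E$. We do not know whether the inequality in Corollary \ref{saturation} is always strict for simply laced groups. Section 8 shows that equality occurs for ${\rm SO}_5$.

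\section{Review of Hecke algebras and unstable strata}

\subsection{Polygons}

Let $\Gr$ be the affine Grassmannian of $G$, with base point $x_0$. By the definition of convolution, $m(\mu_\bullet;q)$ is the number of $\FF_q$-points of the variety
$$
{\mathcal P}(\mu_\bullet)=\{(x_1,\dots,x_r)\in\Gr^r~|~x_r=x_0,\ {\rm inv}(x_{i-1},x_i)=\mu_i\mbox{ for all }i\},
$$
where ${\rm inv}$ denotes relative position. This variety is quasi-projective and is defined over the prime field. The torus $T$ acts on it.

We need only a weak form of positivity in $q-1$.

\begin{lemma}\label{positive}
The polynomial $m(\mu_\bullet;q)$ is either zero, or positive for all real $q>1$.
\end{lemma}

\begin{proof}
Let $W(q)$ be the Poincar\'e polynomial of $W$. As a function, each $f_{\mu_i}$ is a sum of standard basis elements $T_w$ of the Iwahori--Hecke algebra. After accounting for the change of Haar measure, $W(q)^{r-1}m(\mu_\bullet;q)$ is the coefficient of $T_1$ in the product of these sums. For a simple reflection $\sigma$ we have $T_\sigma^2=(q-1)T_\sigma+q$. Hence this coefficient lies in $\ZZ_{\geq0}[q-1]$.
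\end{proof}

\subsection{Macdonald's formula}

In this subsection and in Section 3, $\alpha$ runs over the roots of $\hat G$. For dominant $\mu$ with stabilizer $W_\mu$, the Hall--Littlewood polynomial is
\begin{align}
P_\mu&=\frac1{W_\mu(t)}\sum_{w\in W}w\Big(e^\mu\prod_{\alpha>0}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Big)\label{HL1}\\
&=\sum_{w\in W/W_\mu}w\Big(e^\mu\prod_{\langle\alpha^\vee,\mu\rangle>0}\frac{1-te^{-\alpha}}{1-e^{-\alpha}}\Big).\label{HL2}
\end{align}
The $P_\mu$ form a $\ZZ[t]$-basis of $\ZZ[t][X_*(T)]^W$, with $P_0=1$. The Satake isomorphism sends $f_\mu$ to $q^{\langle\rho,\mu\rangle}P_\mu$, evaluated at $t=q^{-1}$ \cite{Mac1}.

\subsection{The unstable strata}

We use the Kirwan--Ness stratification of $X\setminus X^{ss}$ \cite[Sections 12--13]{Kir}. To each connected stratum $S$ it attaches a one-parameter subgroup $\beta$ of $H$ and an open subset $Z$ of a component of $X^\beta$. Put
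$$
Y=\{x\in X~|~\lim_{a\to0}\beta(a)x\in Z\},
$$
and let $P$ be the parabolic subgroup whose Lie algebra is the sum of the nonnegative $\beta$-weight spaces in $\hh$. Then $S$ is smooth and $S=H\times_PY$. Along $Z$, the weight of $\beta$ on $L$ is negative, as are all its weights on the normal bundle ${\mathcal N}$ of $S$. Let $\eta\geq0$ be its weight on $\det{\mathcal N}^*|_Z$.

The following result is due to Teleman \cite{Tel} for vector bundles, and to Halpern-Leistner \cite[Theorem 3.29]{HL} for complexes.

\begin{theorem}[Quantization theorem]\label{quantization}
Let $F$ be a bounded complex of $H$-equivariant vector bundles on $X$. Suppose that, for every unstable stratum, the cohomology sheaves of $F|_Z$ have only $\beta$-weights less than $\eta$. Then restriction is an isomorphism
$$
{\mathbb H}^*(X,F)^H\longrightarrow{\mathbb H}^*(X^{ss},F)^H.
$$
\end{theorem}

\section{Proof of Proposition \ref{formula}, Part 1}

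We may assume $N=1$. By \eqref{defE} and the Satake isomorphism, $D(t)E_1(t)$ is the coefficient of $P_0$ in $P_{\mu_1}\cdots P_{\mu_r}$.

Let ${\rm CT}$ extract the coefficient of $e^0$, and expand
$$
\Delta=\prod_\alpha\frac{1-e^\alpha}{1-te^\alpha}
$$
as a power series in $t$. Since $\Delta$ is $W$-invariant, \eqref{HL1} gives
$$
\frac1{|W|}{\rm CT}(P_\lambda\Delta)=\frac1{W_\lambda(t)}{\rm CT}\Big(e^\lambda\prod_{\alpha>0}\frac{1-e^\alpha}{1-te^\alpha}\Big).
$$
A nonzero dominant weight is not a sum of negative roots. So the right side is $0$ for $\lambda\neq0$, and it is $1/W(t)$ for $\lambda=0$. Since $D(t)=(1-t)^\ell W(t)$, we obtain
$$
E_1(t)=\frac{(1-t)^{-\ell}}{|W|}\,{\rm CT}(P_{\mu_1}\cdots P_{\mu_r}\Delta).
$$
The character of $\sum_kt^k\Sym^k\hh^*$ is $(1-t)^{-\ell}\prod_\alpha(1-te^\alpha)^{-1}$. By Weyl's integration formula, $E_1(t)$ is therefore the multiplicity of the trivial character in
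\begin{equation}\label{character}
P_{\mu_1}\cdots P_{\mu_r}\cdot\sum_kt^k\,{\rm ch}\,\Sym^k\hh^*.
\end{equation}

The torus fixed points of $X_i$ are indexed by $w\in W/W_{\mu_i}$. At the point $w$, the fiber of ${\mathcal O}(1)$ has weight $w\mu_i$, and the cotangent weights are the $-w\alpha$ with $\langle\alpha^\vee,\mu_i\rangle>0$. Comparing the Atiyah--Bott fixed point formula with \eqref{HL2}, we find
$$
P_{\mu_i}=\sum_{j,a}(-t)^j(-1)^a\,{\rm ch}\,H^a(X_i,\Omega^j_{X_i}(1)).
$$
Substituting in \eqref{character} and using the K\"unneth formula yields
\begin{equation}\label{double}
E_1(t)=\sum_{j,k}(-t)^jt^k\,\chi(X,\Omega_X^j\otimes\Sym^k\hh^*\otimes L)^H.
\end{equation}
The terms with $j+k=p$ add up to $(-t)^p\chi(X,C^p\otimes L)^H$. \qed

\section{Proof of Proposition \ref{formula}, Part 2}

The individual bundles in \eqref{double} need not satisfy the hypothesis of Theorem \ref{quantization}, because $\Sym^k\hh^*$ has large positive weights. These weights cancel in the complex $C^p$.

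\begin{lemma}\label{weights}
For each unstable stratum, the cohomology sheaves of $C^p|_Z$ have $\beta$-weights at most $\eta$.
\end{lemma}

\begin{proof}
Any two-term complex $A\to A'$ of vector bundles has a Koszul complex $\bigwedge A\otimes\Sym A'$. For $C^1$, this is $\bigoplus_pC^p$. The construction takes direct sums to tensor products. It takes an isomorphism $A\to A'$ to a complex whose only cohomology is the copy of ${\mathcal O}$ with $p=0$.

Decompose $C^1|_Z$ into its part of positive weight and its part of nonpositive weight. The tangent bundle of $Y$ along $Z$ is the nonnegative part of $TX|_Z$. As $S=H\times_PY$, the action gives an exact sequence
$$
0\longrightarrow\hh^{<0}\otimes{\mathcal O}_Z\longrightarrow(TX|_Z)^{<0}\longrightarrow{\mathcal N}|_Z\longrightarrow0.
$$
Dually, the positive part of $C^1|_Z$ is a surjection with kernel ${\mathcal N}^*|_Z$. Locally on $Z$ it splits, compatibly with weights, as the direct sum of ${\mathcal N}^*|_Z$ in degree zero and an isomorphism.

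Thus $\bigoplus_pC^p|_Z$ is locally quasi-isomorphic to the tensor product of $\bigwedge{\mathcal N}^*|_Z$ with a complex of nonpositive weights. The weights of ${\mathcal N}^*|_Z$ are positive, so the largest weight of its exterior algebra is $\eta$.
\end{proof}

Since $L^N|_Z$ has negative weight, Theorem \ref{quantization} applies to $C^p\otimes L^N$. This proves the first assertion of Part 2.

Now let $\mu_\bullet$ be stable. On $X^{ss}$ the map $\Omega_X^1\to{\mathcal O}\otimes\hh^*$ is surjective, and its kernel is the pullback of $\Omega^1_\MM$. Hence $C^p|_{X^{ss}}$ is a resolution of the pullback of $\Omega^p_\MM$. As $H$ is reductive, invariant cohomology on $X^{ss}$ is cohomology on $\MM$. This gives \eqref{genus}. \qed

\section{Proof of Theorem \ref{stretch}}

Let $\pi:X^{ss}\to M$ be the quotient map. It is affine, and for some $b\geq1$ we have $L^b=\pi^*A$ with $A$ ample on $M$. If $F$ is an equivariant vector bundle, then
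$$
\chi(X^{ss},F\otimes L^{a+bu})^H=\chi\big(M,(\pi_*(F\otimes L^a))^H\otimes A^u\big).
$$
For fixed $a$, the right side is the Hilbert polynomial of a coherent sheaf, evaluated at $u\in\ZZ$. By Proposition \ref{formula}, the coefficients of $E_N(t)$ are therefore quasi-polynomials in $N$. Their extensions to $\ZZ$ are given by the same formula on $X^{ss}$. In the stable case, \eqref{genus} thus holds for all $N\in\ZZ$.

For ${\rm GL}_n$ we may take $b=1$, by the next lemma.

\begin{lemma}\label{descent}
If $G$ is a product of general linear groups, then $L$ descends to $M$. If in addition $\mu_\bullet$ is stable, then $H$ acts freely on $X^{ss}$.
\end{lemma}

\begin{proof}
The stabilizer in $\hat G$ of a tuple of flags is the group of units of the algebra of endomorphisms preserving them. It is open in a vector space, so it is connected, and so is its image in $H$. This proves the second assertion.

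At a semistable point the stabilizer acts trivially on some positive power of $L$. Being connected, it acts trivially on $L$. Kempf's criterion \cite[Th\'eor\`eme 2.3]{DN} says that an equivariant bundle descends when the stabilizers of points in closed orbits act trivially on its fibers. This proves the first assertion.
\end{proof}

Assume now that $\mu_\bullet$ is stable. The bound on the degree in $t$ is visible in \eqref{genus}. Serre duality on $\MM$ gives
$$
\chi(\MM,\Omega^p_\MM\otimes L^{-N})=(-1)^d\chi(\MM,\Omega^{d-p}_\MM\otimes L^N).
$$
Multiplying by $(-t)^p$ and summing gives $E_{-N}(t)=t^dE_N(t^{-1})$.

The groups $H^a(\MM,\Omega^p_\MM)$ are the Hodge components of the cohomology of the projective orbifold $M$. By Kirwan's theorem \cite{Kir}, the restriction
$$
H^*_H(X,\QQ)\longrightarrow H^*_H(X^{ss},\QQ)=H^*(M,\QQ)
$$
is surjective. It is a morphism of Hodge structures, and its source has only classes of type $(p,p)$, since this is true of $H^*(X)$ and $H^*(BH)$. Hence $M$ has no odd cohomology and
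$$
\chi(\MM,\Omega^p_\MM)=(-1)^p\dim H^{2p}(M,\QQ).
$$
The formula for $E_0$ follows. \qed

\medskip

The powers of an ample class are nonzero up to degree $d$. So the last paragraph also shows, for stable $\mu_\bullet$, that
\begin{equation}\label{lower}
e(M)\geq d+1.
\end{equation}

\section{Riemann--Roch and the value at $q=1$}

The following is the stable case of Theorem \ref{at_one}.

\begin{prop}\label{stable_case}
Let $\mu_\bullet$ be stable and $N\geq1$. Then $E_N(1)=e(M_N)\geq0$, and
$$
m(N\mu_\bullet;q)\equiv|W|\,e(M_N)\,(q-1)^\ell\pmod{(q-1)^{\ell+1}}.
$$
\end{prop}

\begin{proof}
We use Kawasaki's Riemann--Roch theorem \cite{Kaw}. Let ${\mathcal F}$ run over the connected components of the inertia stack of $\MM$, whose points are pairs $(x,g)$ with $g$ in the stabilizer $\Gamma_x$. The restriction to ${\mathcal F}$ of a vector bundle $V$ is a sum of eigenbundles $V_\zeta$ for $g$. Put ${\rm ch}^g(V)=\sum_\zeta\zeta\,{\rm ch}(V_\zeta)$. The theorem states that
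$$
\chi(\MM,V)=\sum_{\mathcal F}\int_{\mathcal F}\frac{{\rm ch}^g(V)\,{\rm Td}({\mathcal F})}{{\rm ch}^g(\Lambda_{-1}{\mathcal N}_{\mathcal F}^*)}.
$$
Here ${\mathcal N}_{\mathcal F}$ is the normal bundle and $\Lambda_{-1}=\sum_p(-1)^p\bigwedge^p$.

By \eqref{genus}, $E_N(1)$ is the Euler characteristic of the virtual bundle $\Lambda_{-1}\Omega^1_\MM\otimes L^N$. On ${\mathcal F}$ we have $\Omega^1_\MM=\Omega^1_{\mathcal F}\oplus{\mathcal N}_{\mathcal F}^*$, so the denominator cancels. Moreover,
$$
{\rm ch}(\Lambda_{-1}\Omega^1_{\mathcal F})\,{\rm Td}({\mathcal F})=c_{\rm top}(T{\mathcal F}).
$$
This class has top degree, so $L^N$ contributes only the scalar $\zeta_{\mathcal F}^N$ by which $g$ acts on it. Thus
$$
E_N(1)=\sum_{\mathcal F}\zeta_{\mathcal F}^N\int_{\mathcal F}c_{\rm top}(T{\mathcal F}).
$$

By the orbifold Gauss--Bonnet theorem \cite{Sat}, each integral is the Euler characteristic of the coarse space of ${\mathcal F}$, with each point weighted by the reciprocal of the order of its automorphism group. The points of the inertia stack above $x\in M$ are the conjugacy classes $[g]$ in $\Gamma_x$, and their automorphism groups are the centralizers $C(g)$. Let $\theta_x$ be the character of $\Gamma_x$ on $L$. The total weight above $x$ is
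$$
\sum_{[g]}\frac{\theta_x(g)^N}{|C(g)|}=\frac1{|\Gamma_x|}\sum_{g\in\Gamma_x}\theta_x(g)^N.
$$
This is $1$ for $x\in M_N$ and $0$ otherwise. Hence $E_N(1)=e(M_N)$.

Lemma \ref{positive} and \eqref{defE} show that $E_N(t)\geq0$ for $0<t<1$. Since $E_N$ is a polynomial, $E_N(1)\geq0$. The congruence follows from \eqref{defE} and $d_1\cdots d_\ell=|W|$.
\end{proof}

\section{Levi subgroups and the proof of Theorem \ref{at_one}}

The coroot lattice of a Levi subgroup is the intersection of its rational span with $Q^\vee$. Also $|\mu'_\bullet|\in Q^\vee$ whenever $\mu_i'\in W\mu_i$. It follows that the reductions of $N\mu_\bullet$ are exactly the pairs $(G',N\mu'_\bullet)$ with $(G',\mu'_\bullet)$ a reduction of $\mu_\bullet$. So it suffices to treat $N=1$.

\begin{lemma}\label{minimal}
A reduction of least rank is stable.
\end{lemma}

\begin{proof}
Suppose that the reduction $(G',\mu'_\bullet)$ is not stable. Then some closed orbit in $X'^{ss}$ has an infinite stabilizer. The orbit is affine, so this stabilizer is reductive. After conjugation we obtain a point $x\in X'^{ss}$ fixed by a nontrivial one-parameter subgroup $\beta$ of the maximal torus of $H'$.

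The roots vanishing on $\beta$ define a proper Levi subgroup $\hat G''$ of $\hat G'$. The component $X''$ of $X'^\beta$ through $x$ is a product of flag varieties of $\hat G''$. The restriction of $L'$ to it corresponds to weights $\mu_i''\in W'\mu_i'$ which are dominant for $\hat G''$.

Choose an invariant section of a positive power of $L'$ which is nonzero at $x$. Its restriction to $X''$ is a nonzero $\hat G''$-invariant section. Hence $|\mu''_\bullet|$ is trivial on the connected center of $\hat G''$. It therefore lies in the rational span of the coroots of the dual Levi subgroup $G''$, and so in their lattice. The same section shows that $X''^{ss}\neq\emptyset$. Thus $(G'',\mu''_\bullet)$ is a reduction of smaller rank.
\end{proof}

\begin{lemma}\label{localize}
We have
$$
m(\mu_\bullet;q)\equiv\sum_{(G',\mu'_\bullet)}m_{G'}(\mu'_\bullet;q)\pmod{(q-1)^{s+1}},
$$
where the sum is over the reductions of rank $s$.
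\end{lemma}

\begin{proof}
Fix a prime, and let $q$ range over its powers. The variety ${\mathcal P}={\mathcal P}(\mu_\bullet)$ embeds equivariantly in the projective space of a representation of $T$. So the stabilizer of a point $y$ is the common kernel of a lattice $\Lambda_y\subset X^*(T)$, and only finitely many such lattices occur.

Let $T_y$ be the reduced identity component of this stabilizer, and let $G_y$ be the Levi subgroup centralizing $T_y$. By the Iwasawa decomposition, the $T_y$-fixed points of $\Gr$ are the points of the affine Grassmannian of $G_y$. All the vertices of $y$ lie there. They are then fixed by the maximal central torus of $G_y$, which must therefore equal $T_y$. So the semisimple rank of $G_y$ is the rank of $\Lambda_y$.

Let $y\in{\mathcal P}(\FF_q)$. As a polygon for $G_y$, it has sides $\mu_i'\in W\mu_i$ with $m_{G_y}(\mu'_\bullet;q)\neq0$. By Proposition \ref{formula}, $(G_y,\mu'_\bullet)$ is a reduction. Hence $\Lambda_y$ has rank at least $s$.

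Conversely, a polygon for a reduction $(G',\mu'_\bullet)$ of rank $s$ is a point $y$ of ${\mathcal P}(\FF_q)$ with $G_y\subset G'$. Minimality of $s$ forces $G_y=G'$. Thus the sum in the lemma counts, once each, the points for which $\Lambda_y$ has rank $s$.

Let $R(q)$ be the difference of the two sides. It is a polynomial, and it counts the points for which $\Lambda_y$ has rank greater than $s$. Choose a positive integer $c$ divisible by the order of the torsion subgroup of every $X^*(T)/\Lambda_y$. The $T(\FF_q)$-orbit of $y$ has $(q-1)^{{\rm rank}\,\Lambda_y}/c_y$ elements, for some divisor $c_y$ of $c$. Consequently $cR(q)/(q-1)^{s+1}$ is an integer for every $q$ under consideration.

Divide $R\in\ZZ[q]$ by the monic polynomial $(q-1)^{s+1}$, with remainder $R_0$. The integers $cR_0(q)/(q-1)^{s+1}$ tend to zero as $q$ grows. So $R_0$ has infinitely many roots, and $R_0=0$.
\end{proof}

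By Lemma \ref{minimal}, Proposition \ref{stable_case} applies to each summand in Lemma \ref{localize}. This gives the congruence in Theorem \ref{at_one} and the inequality $e(M'_N)\geq0$. The remaining inequality is \eqref{lower}. \qed

\section{Proofs of Corollaries \ref{hall} and \ref{saturation}, and examples}

\noindent{\em Proof of Corollary \ref{hall}.} Take $G={\rm GL}_n$ and $\mu_\bullet=(\mu,\nu,\lambda^*)$. A Levi subgroup with $j$ blocks has semisimple rank $n-j$. Choosing $\mu'_\bullet$ amounts to distributing the parts of the three partitions among the blocks. We get a reduction exactly when, in each block, some positive multiple of the triple has a nonzero Littlewood--Richardson coefficient. By the saturation theorem \cite{KT}, this holds exactly when the triple itself does. Hence $s=n-k$.

By Lemma \ref{descent}, $M'_N=M'$ for every reduction of rank $s$ and every $N$. The coefficient of $(q-1)^s$ in Theorem \ref{at_one} is therefore positive and independent of $N$. By \eqref{convert}, the first nonzero term of $g^{N\lambda}_{N\mu,N\nu}(q)$ at $q=1$ is
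$$
\frac{(q-1)^{n-k}}{|W\lambda|}\sum_{(G',\mu'_\bullet)}|W'|\,e(M').
$$
\qed

\medskip

\noindent{\em Proof of Corollary \ref{saturation}.} Since $e(M')=e(M'_1)+e(M'\setminus M'_1)$, the inequality restates $e(M'_1)\geq0$. If it is strict for one reduction, the sum in Theorem \ref{at_one} is positive. Then $m(\mu_\bullet;q)$ is a nonzero polynomial, and Lemma \ref{positive} applies. The last assertion follows from \eqref{lower}. \qed

\medskip

\noindent{\em Example 1.} Let $G={\rm PGL}_2$, and identify dominant coweights with nonnegative integers. The tuple $(2,2,2,4)$ is stable, since no signed sum of its entries vanishes. Here $\MM={\mathbb P}^1$. The space of tensor invariants has dimension two, so $L$ has degree one. Formula \eqref{genus} gives
$$
E_N(t)=(N+1)-(N-1)t.
$$
Thus $E_N(1)=2$ and $E_0(t)=1+t$. For $N=1$ we obtain $m=2q^3(q^2-1)$. This agrees with a direct count in the tree: the coefficient of $f_4$ in $f_2*f_2*f_2$ is $2(q-1)$, and there are $(q+1)q^3$ vertices at distance four from $x_0$.

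\medskip

\noindent{\em Example 2.} Let $G={\rm SO}_5$, so that $\hat G={\rm Sp}_4$, and take the weights
$$
(2,2),\quad(2,2),\quad(3,1).
$$
The Euclidean triangles with sides $(2,2,3)$ and $(2,2,1)$ give three elements of $\mathfrak{su}_2\oplus\mathfrak{su}_2$ with sum zero. These define a zero $x\in X$ of the moment map, so the orbit of $x$ is closed in $X^{ss}$.

The two triangles are nondegenerate and not congruent. Hence the three elements generate $\mathfrak{su}_2\oplus\mathfrak{su}_2$, and the stabilizer of $x$ in ${\rm Sp}_4$ is $\{\pm1\}^2$. As $\dim X=10=\dim H$, the orbit is also open, so it is all of $X^{ss}$. Therefore $\MM$ is a point with automorphism group $\ZZ/2$, whose generator acts on $L$ by $(-1)^{2+2+3}=-1$. We conclude that
$$
m(N\mu_\bullet;q)=
\begin{cases}
q^{13N}(1-q^{-2})(1-q^{-4})&\mbox{if $N$ is even},\\
0&\mbox{if $N$ is odd}.
\end{cases}
$$
So equality can hold in Corollary \ref{saturation}. The failure of saturation for this root system was already known \cite{KLM}.

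\end{document}
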